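# Local Lifts via Level Sets: A Short Proof for Sparse High Dimensional Expanders

Claude

*Autonomous unpublished manuscript*

## Abstract

Ben Yaacov, Dikstein and Maor gave a randomized algorithm that repeatedly doubles a regular $k$-dimensional high dimensional expander, while keeping the degree of its $(k-1)$-faces fixed and its links expanding. We give a short proof of their theorem.

Our algorithm signs the top faces at random, runs the power method in each link, and resamples the signs around any level set that reveals a large eigenvalue. The analysis consists of three elementary estimates, all proved here, and the Moser–Tardos theorem. The original proof re-establishes a sparsity invariant after every doubling; ours does not need to. We also obtain a slightly better spectral bound, with constants independent of the dimension, under a weaker hypothesis.

## 1 Introduction

Bilu and Linial [BL06] showed how to grow an expander graph without changing its degree: sign its edges, pass to the corresponding 2-lift, and repeat. For high dimensional expanders (HDXs), the standard bounded degree constructions are algebraic [LSV05, KO18], and one would like an equally elementary way to grow them.

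Ben Yaacov, Dikstein and Maor [BDM24] took a step in this direction with *local lifts*. A local lift doubles the vertex set of a $k$-dimensional complex and preserves the degree of its $(k-1)$-faces. It is specified by a signing of the $k$-faces. The difficulty is that each $k$-face is an edge in $\binom{k+1}{2}$ different links, so one signing must be good for many overlapping graphs. This paper gives a simpler way to find such a signing.

### 1.1 Preliminaries on High Dimensional Expanders

All complexes are finite, pure and of dimension $k\ge1$. We write $X(\ell)$ for the faces of $X$ with $\ell+1$ vertices. The *degree* of an $\ell$-face is the number of $(\ell+1)$-faces containing it. The complex is *$(d_0,\dots,d_{k-1})$-regular* if all $\ell$-faces have degree $d_\ell$, for each $\ell$. We set $d_{-1}=|X(0)|$.

The *link* of a face $\sigma$ is $X_\sigma=\{\tau\setminus\sigma:\sigma\subseteq\tau\in X\}$. The links of the $(k-2)$-faces are graphs, which we call the *top links*. In a regular complex they are $d_{k-1}$-regular and have $d_{k-2}$ vertices.

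For $0<\lambda\le1$, a regular complex is a *$\lambda$-two sided HDX* if, for every face $\sigma$ of dimension at most $k-2$ (including $\emptyset$), the graph underlying $X_\sigma$ is a $\lambda$-two sided expander. This means that its normalized adjacency matrix has norm at most $\lambda$ on the vectors orthogonal to the constants.

### 1.2 Our Results

Throughout, $\log$ has base 2, and the constants in $O(\cdot)$ and $\operatorname{poly}(\cdot)$ are absolute.

**Theorem 1.1.** *There is a randomized algorithm that, given a $k$-dimensional complex $X_0$ on $n$ vertices and an integer $i\geq1$, outputs complexes $X_1,\dots,X_i$, each a local lift of the previous one, in expected time $\operatorname{poly}((2^in)^k)$. For $1\le j\le i$ the following hold.*

1. *Every top link of $X_j$ is a 2-lift of a top link of $X_{j-1}$, and $|X_j(\ell)|=2^{(\ell+1)j}|X_0(\ell)|$ for $\ell\le k-1$.*
2. *Suppose $X_0$ is a $(d_0,\dots,d_{k-1})$-regular $\lambda$-two sided HDX, and put $d=d_{k-1}$ and $m=d_{k-2}$. Then $X_j$ is a $(2^jd_0,\dots,2^jd_{k-2},d)$-regular $\lambda'$-two sided HDX, where*
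$$\lambda'=O\left(\lambda\sqrt{1+\log\tfrac1\lambda}+\frac{\log d}{\sqrt d}+\sqrt{\frac{\log k}{m}}\right).$$

The main theorem of [BDM24] is their Theorem 1.2, stated precisely as their Theorem 5.2. It assumes that $X_0$ is *nice*, meaning that
$$m^{1-4\log d}<\frac{2}{e(k+1)kd+1},$$
and gives the conclusions above with
$$\lambda'=O\left(\max\left\{\lambda\left(1+\log\tfrac1\lambda\right),\sqrt{\tfrac{\log^3d}{d}}\right\}\right).$$

Theorem 1.1 implies this. Indeed, niceness forces $d\ge2$ and $k^2<m^{4\log d}$. Since $m>d$,
$$\frac{\log k}{m}\le 2\log d\cdot\frac{\log m}{m}\le\frac{4\log^2d}{d},$$
so our third term is absorbed by the second. Without niceness, Theorem 1.1 still gives their bound up to a factor $O(\sqrt{\log 2k})$. Some restriction on $k$ is unavoidable (Remark 4.4).

### 1.3 Comparing to the Original Proof

The algorithm of [BDM24] applies the Lovász Local Lemma with one bad event per top link. The probability of that event is bounded using two lemmas from [BL06]. One is a converse to the expander mixing lemma. The other assumes that the link is sparse on all sets of size logarithmic in its number of vertices. This scale grows with every lift. Sparsity must therefore be proved again at each step, included in the bad events, and checked by enumerating connected sets. A separate argument in [BDM24] uses one event per pair of sets and needs no sparsity, but it loses a factor of $k$ and is not algorithmic.

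We use one event per $\{0,\pm1\}$-vector. Two observations make this enough.

- **The events need not be enumerated.** If a signed link has large norm, the power method produces a vector with a level set that violates one of the events.
- **Only one fixed scale matters.** The overlap between links affects only vectors with fewer than $\log_d k$ nonzero entries. Such vectors are harmless in every lift of the original links, however the lift was chosen. So there is no invariant to restore.

### 1.4 The Construction

Fix a threshold $\alpha$, and call a vector $z$ *stretched* by a matrix $B$ if $\|Bz\|>\alpha\|z\|$. Starting from a random signing, we look for a stretched $\{0,\pm1\}$-vector in some signed top link. If we find one, we resample the faces that touch its support. Lemma 5.1 shows that the search succeeds whenever the norm is large. Lemma 5.2 shows that a given vector is rarely stretched. Lemma 4.2 disposes of vectors with small support.

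### 1.5 Related Work

**Lifts and the Local Lemma.** Local lifts and their structure (Section 3) are due to [BDM24]. Applying the Local Lemma to connected sets, and then passing from sets to eigenvalues, is the strategy of [BL06], extended to complexes in [BDM24]. Running the Moser–Tardos algorithm [MT10] on exponentially many events was studied by Haeupler, Saha and Srinivasan [HSS11].

**Discrete norms.** Lemma 5.1 is a version of a theorem of Lev [Lev14], which compares the norm of a matrix with its action on $\{0,1\}$-vectors. We give a short direct proof that also identifies the vectors to test. The Gaussian linearization in Lemma 5.2 is a standard device, familiar from proofs of the Hanson–Wright inequality.

**Recent signing algorithms.** For a single graph, determinant weights now give signings of normalized norm $O(1/\sqrt d)$. See Jadbabaie, Saberi and Sra [JSS26] and the elementary existence proof of Beiruty [Bei26]. These arguments do not treat overlapping graphs with shared signs. Kathuria's higher-rank Kadison–Singer theorem [Kat26] does allow shared signs. Applied to the direct sum of the top links, it gives norm $O(\sqrt{\log(2k)/d})$. This is better than our bound for fixed $k$, but the proof is much longer. It also does not give the dimension-free bound of [BDM24], because niceness does not bound $k$ in terms of $d$.

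### 1.6 Open Questions

**Derandomization.** A separate result of [BDM24], their Theorem 1.3, is a deterministic algorithm with further hypotheses and a loss of $2^{5k}$. We do not treat it here. Can our algorithm be derandomized with no loss?

**Logarithmic factors.** Can one achieve $\lambda'=O(\lambda+1/\sqrt d)$ for all nice complexes?

**Organization of This Paper.** Section 2 fixes notation and Section 3 describes local lifts. Section 4 reduces Theorem 1.1 to a single signing step, and Section 5 carries out that step.

## 2 Preliminaries

### 2.1 Graphs and Lifts

Graphs are simple, and $\|\cdot\|$ is the Euclidean or operator norm. For $z\in\{0,\pm1\}^V$, let $|z|=\|z\|^2=\|z\|_1$ be the size of its support.

Let $G=(V,E)$ be $d$-regular. Its normalized adjacency matrix is denoted by $A$. For $f:E\to\{\pm1\}$, the *signed matrix* $A^f$ has entries $f(uv)/d$ on the edges and $0$ elsewhere.

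A graph $H$ is a *lift* of $G$ if its vertices are partitioned into fibers $F_v$, $v\in V$, and its edges consist of one perfect matching between $F_u$ and $F_v$ for each $uv\in E$. It is a *2-lift* if all fibers have size two. A lift of a lift of $G$ is a lift of $G$.

### 2.2 The Lovász Local Lemma

**Theorem 2.1** ([MT10, Theorem 1.2]). *Consider finitely many independent random variables and finitely many events, where each event $E$ is determined by a specified set $\operatorname{vbl}(E)$ of the variables. Suppose that numbers $\rho(E)\in(0,1)$ satisfy*
$$\Pr[E]\le\rho(E)\prod_{E'\neq E:\ \operatorname{vbl}(E')\cap\operatorname{vbl}(E)\ne\emptyset}(1-\rho(E'))\qquad\text{for every }E.$$
*Sample all the variables. Then repeatedly choose, by any rule, an event $E$ that currently holds and resample $\operatorname{vbl}(E)$. The expected number of resamplings is at most $\sum_E\rho(E)/(1-\rho(E))$.*

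The sets $\operatorname{vbl}(E)$ need not be minimal (see also [AS16, Section 5.7]). Stopping while some event still holds only reduces the number of resamplings.

## 3 Local Lifts

**Construction 3.1** ([BDM24]). Let $X$ be $k$-dimensional and let $f:X(k)\to\{\pm1\}$. The *local lift* $\widehat X$ has vertices $v^a$, for $v\in X(0)$ and $a\in\{\pm1\}$. Its faces are the sets $\{v_0^{a_0},\dots,v_\ell^{a_\ell}\}$ with $\{v_0,\dots,v_\ell\}\in X(\ell)$, subject to one constraint: if $\ell=k$, then $a_0\cdots a_k=f(\{v_0,\dots,v_k\})$.

For $\sigma\in X(k-2)$, give the edge $uv$ of $X_\sigma$ the sign $f(\sigma\cup\{u,v\})$. When $X_\sigma$ is regular, we write $A_\sigma^f$ for the resulting signed matrix.

**Lemma 3.2.**

1. *$|\widehat X(\ell)|=2^{\ell+1}|X(\ell)|$ for $\ell\le k-1$. Degrees of $(k-1)$-faces are preserved, and degrees of smaller faces are doubled.*
2. *Every top link of $\widehat X$ is a 2-lift of a top link of $X$.*
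3. *If $X$ is a regular $\lambda$-two sided HDX and $\|A^f_\sigma\|\le\mu$ for all $\sigma\in X(k-2)$, then $\widehat X$ is a $\max\{\lambda,\mu\}$-two sided HDX.*

*Proof.* Below dimension $k$ all sign patterns are allowed. In dimension $k$ the last sign is determined by the others. This gives item 1.

Let $\hat\sigma\in\widehat X$ lie over a face $\sigma$ of dimension at most $k-2$, and let $\varepsilon$ be the product of its signs. Its link has vertex set $X_\sigma(0)\times\{\pm1\}$. Decompose functions on this set into those that are even and those that are odd in the sign. Let $A_\sigma$ be the normalized adjacency matrix of the graph underlying $X_\sigma$.

If $\dim\sigma=k-2$, then $u^a\sim v^b$ exactly when $uv\in X_\sigma(1)$ and $ab=\varepsilon f(\sigma\cup\{u,v\})$. This proves item 2. The normalized adjacency matrix of this link acts as $A_\sigma$ on even functions and as $\varepsilon A^f_\sigma$ on odd functions.

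If $\dim\sigma<k-2$, then $u^a\sim v^b$ exactly when $uv\in X_\sigma(1)$, and the two actions are $A_\sigma$ and $0$. Item 3 follows. ∎

## 4 Families of HDXs via Local Lifts

We derive Theorem 1.1 from the following single step, which is proved in Section 5.

**Theorem 4.1.** *Let $X$ be a $k$-dimensional complex whose top links are $d$-regular, with $d\geq2$. Let $\alpha$ be rational with $10\sqrt{(\ln d)/d}\le\alpha<1$. Assume:*

$(*)$ *For every $f$ and $\sigma$, every $\{0,\pm1\}$-vector $z$ stretched by $A^f_\sigma$ satisfies $d^{|z|}\ge k$.*

*Then a randomized algorithm finds, in expected time $\operatorname{poly}(|X(0)|^k)$, a signing $f$ such that*
$$\|A_\sigma^f\|\le3\alpha\sqrt{1+\ln(1/\alpha)}\qquad\text{for all }\sigma\in X(k-2).$$

The next lemma supplies $(*)$ for all steps at once.

**Lemma 4.2** (Small supports). *Let $G$ be a $d$-regular $\lambda$-two sided expander on $m$ vertices, and let $B$ be any signed matrix of any lift of $G$. Then every $\{0,\pm1\}$-vector $z$ satisfies*
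$$\|Bz\|\le\left(\lambda+\sqrt{|z|/m}\right)\|z\|.$$

*Proof.* Let $y_u$ be the norm of the restriction of $z$ to the fiber $F_u$. Each block of $B$ between adjacent fibers is $1/d$ times a signed permutation matrix. By the triangle inequality, the restriction of $Bz$ to $F_v$ has norm at most $(Ay)_v$. Splitting $y$ into its constant part and the orthogonal part gives
$$\|Bz\|\le\|Ay\|\le\lambda\|y\|+\frac1{\sqrt m}\sum_uy_u.$$
Finally, $\|y\|=\|z\|$. Each $y_u^2$ is an integer, so $\sum_uy_u\le\sum_uy_u^2=|z|$. ∎

*Proof of Theorem 1.1, assuming Theorem 4.1.* Item 1 and the degrees in item 2 follow from Lemma 3.2, whatever signings are used. If $X_0$ is irregular, use arbitrary signings. Do the same if $d=1$, since then $\lambda=1$.

Otherwise, let $\lambda_0\le\lambda$ be the least number such that all top links of $X_0$ are $\lambda_0$-two sided expanders, and set
$$\delta=\max\left\{\sqrt{\frac{\ln d}{d}},\ \sqrt{\frac{\ln k}{m\ln d}}\right\}.$$
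Compute a rational $\alpha$, with $O(\log n)$ bits, between $\lambda_0+10\delta$ and $2(\lambda_0+10\delta)$. This takes polynomial time, since it only requires eigenvalues to accuracy $1/d$. If $\alpha\ge1$, the claimed bound is trivial and arbitrary signings will do. So assume $\alpha<1$.

By Lemma 3.2, every top link of every $X_j$ is a lift of a top link of $X_0$. By Lemma 4.2, a stretched $\{0,\pm1\}$-vector in such a link has
$$|z|>(\alpha-\lambda_0)^2m\ge\delta^2m\ge\log_dk.$$
Thus $(*)$ holds at every step with the same $\alpha$. Apply Theorem 4.1 to $X_0,\dots,X_{i-1}$ in turn. The expected time is $\operatorname{poly}((2^in)^k)$. By Lemma 3.2, each $X_j$ is a $\max\{\lambda,3\psi(\alpha)\}$-two sided HDX, where $\psi(a)=a\sqrt{1+\ln(1/a)}$.

Either $\alpha\le4\lambda$ or $\alpha\le40\delta$. In the first case $\psi(\alpha)\le4\psi(\alpha/4)\le4\psi(\lambda)$, because $\psi$ is increasing on $(0,1]$. In the second case, since $\alpha\ge1/d$,
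$$\psi(\alpha)=O\big(\delta\sqrt{\ln d}\big)=O\left(\frac{\log d}{\sqrt d}+\sqrt{\frac{\log k}{m}}\right).\qquad∎$$

The following two remarks are not needed for the proof.

**Remark 4.3.** Each column of a signed matrix $B$ has norm $1/\sqrt d$, so $\|Bz\|\le|z|/\sqrt d$. Using this in place of Lemma 4.2 amounts to replacing $\lambda_0$ by $0$ and $m$ by $d$ above. The result is
$$\lambda'=\max\left\{\lambda,\ O\left(\frac{\log d}{\sqrt d}+\sqrt{\frac{\log k}{d}}\right)\right\},$$
for one sided as well as two sided expansion. This sharpens the existence theorem [BDM24, Theorem 4.1] and makes it algorithmic.

**Remark 4.4.** The complete $k$-dimensional complex on $k+d$ vertices is a $\frac1d$-two sided HDX. By taking complements, a signing of its $k$-faces is a 2-coloring of the $(d-1)$-subsets of the vertices. If $k$ is large enough in terms of $d$, Ramsey's theorem gives a monochromatic set of size $d+1$. This is a top link with constant signing, so every local lift has a disconnected link. Hence no nontrivial bound in terms of $\lambda$ and $d$ alone holds for all $k$.

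## 5 Finding a Good Signing

We now prove Theorem 4.1. Fix $d$ and $\alpha$ as in its statement.

### 5.1 Two Estimates for Signed Matrices

For a real vector $x$ and $t>0$, the *level vector* $z_t$ has entries $\operatorname{sign}(x_u)$ where $|x_u|>t$, and $0$ elsewhere.

**Lemma 5.1** (Level sets). *Let $B$ be a signed matrix of a $d$-regular graph. If no level vector of $x$ is stretched by $B$, then*
$$\|Bx\|\le2\alpha\sqrt{1+\ln(1/\alpha)}\,\|x\|.$$

*Proof.* Assume $\|x\|=1$, and let $y$ be any unit vector. We have
$$x=\int_0^\infty z_t\,dt,\qquad\int_0^\infty t\,|z_t|\,dt=\frac12,\qquad\langle y,Bx\rangle\le\sum_v\int_0^\infty|y_v|\,|(Bz_t)_v|\,dt.$$
Split the pairs $(v,t)$ with $y_v\neq0$ into three ranges.

- For $t<\alpha|y_v|$, use $|(Bz_t)_v|\le1$. This range contributes at most $\alpha\sum_vy_v^2=\alpha$.
- For $t>|y_v|/\alpha$, use $|y_v|<\alpha t$ and $\|Bz_t\|_1\le|z_t|$. This range contributes at most $\alpha\int_0^\infty t\,|z_t|\,dt=\alpha/2$.
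- For the remaining pairs, use Cauchy–Schwarz and $\|Bz_t\|^2\le\alpha^2|z_t|$. They contribute at most
$$\left(\sum_vy_v^2\int_{\alpha|y_v|}^{|y_v|/\alpha}\frac{dt}t\right)^{1/2}\left(\int_0^\infty t\,\|Bz_t\|^2dt\right)^{1/2}\le\alpha\sqrt{\ln(1/\alpha)}.$$

The total is $\alpha\big(\frac32+\sqrt{\ln(1/\alpha)}\big)\le2\alpha\sqrt{1+\ln(1/\alpha)}$. ∎

**Lemma 5.2** (Tail bound). *Let $f$ be a uniformly random signing of a $d$-regular graph $(V,E)$, and let $z\in\{0,\pm1\}^V$. Then $A^f$ stretches $z$ with probability at most $d^{-11|z|}$.*

*Proof.* Let $n_v\le d$ be the number of neighbors of $v$ in the support of $z$, so that $\sum_vn_v=d|z|$. Let $g$ be a standard Gaussian vector in $\mathbb R^V$. Using $\mathbb E_g\,e^{\langle g,w\rangle}=e^{\|w\|^2/2}$, then $\cosh a\le e^{a^2/2}$ and $(a+b)^2\le2a^2+2b^2$, we get
$$\begin{aligned}
\mathbb E_f\,e^{d\|A^fz\|^2/8}&=\mathbb E_g\,\mathbb E_f\exp\left(\sum_{uv\in E}f(uv)\,\frac{g_uz_v+g_vz_u}{2\sqrt d}\right)\\
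&\le\mathbb E_g\exp\left(\sum_v\frac{n_vg_v^2}{4d}\right)=\prod_v\left(1-\frac{n_v}{2d}\right)^{-1/2}\le e^{|z|/2}.
\end{aligned}$$
The last step uses $(1-a)^{-1/2}\le e^a$ for $0\le a\le\frac12$. Since $\alpha^2d\ge100\ln d$, Markov's inequality bounds the probability by $e^{|z|/2}d^{-12.5|z|}\le d^{-11|z|}$. ∎

### 5.2 The Algorithm

Call two vertices of a top link *close* if they have a common neighbor in that link. A *cluster* is a nonzero $\{0,\pm1\}$-vector whose support is connected under closeness. The *components* of a $\{0,\pm1\}$-vector are its restrictions to the connected components of its support under closeness. For a cluster $z$ in $X_\sigma$, let
$$F(\sigma,z)=\{\sigma\cup\{u,v\}:\ uv\in X_\sigma(1),\ z_u\ne0\}.$$
This set has at most $d|z|$ faces, and their signs determine $A^f_\sigma z$.

Put $N=|X(0)|$ and $R=\lceil\log N\rceil$.

> 1. Choose $f:X(k)\to\{\pm1\}$ uniformly at random.
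> 2. For each $\sigma\in X(k-2)$ and each $0\le r<R$, list the components of the level vectors of the columns of $(A^f_\sigma)^r$.
> 3. If some listed $z$ is stretched by its matrix $A^f_\sigma$, resample $f$ on $F(\sigma,z)$ and return to step 2. Otherwise output $f$.

Each column has at most $N$ nonzero level vectors. So one round takes time $\operatorname{poly}(N^k)$ in exact rational arithmetic.

### 5.3 Concluding Theorem 4.1

**The output is good.** Suppose the algorithm stops. Fix $\sigma$, and write $B=A^f_\sigma$ and $\gamma=2\alpha\sqrt{1+\ln(1/\alpha)}$.

The images under $B$ of the components of a vector have disjoint supports. Hence both $\|z\|^2$ and $\|Bz\|^2$ are sums over the components of $z$. Since no listed component is stretched, none of the level vectors in step 2 is stretched.

By Lemma 5.1, $\|B^{r+1}e_u\|\le\gamma\|B^re_u\|$ for every $r<R$ and every standard basis vector $e_u$. As $B$ is symmetric,
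$$\|B\|^{2R}\le\sum_u\|B^Re_u\|^2\le N\gamma^{2R}\le(2\gamma^2)^R.$$
Therefore $\|B\|\le\sqrt2\,\gamma\le3\alpha\sqrt{1+\ln(1/\alpha)}$.

**The algorithm stops quickly.** For each $\sigma\in X(k-2)$ and each cluster $z$ in $X_\sigma$ with $d^{|z|}\ge k$, let $E_{\sigma,z}$ be the event that $A^f_\sigma$ stretches $z$. Set
$$\operatorname{vbl}(E_{\sigma,z})=F(\sigma,z),\qquad\rho(E_{\sigma,z})=d^{-9|z|}.$$
By $(*)$, every resampling in step 3 is a resampling of one of these events, at a time when it holds.

Fix a $k$-face $\tau$, and count the events with $|z|=s$ and $\tau\in F(\sigma,z)$.

- There are $k(k+1)\le2d^{2s}$ ways to choose the ordered pair $(u,v)$ with $\tau=\sigma\sqcup\{u,v\}$ and $z_u\ne0$.
- The support of $z$ is the set of vertices visited by a tour of a spanning tree, starting at $u$. The tour takes $2(s-1)$ steps between close vertices, so there are at most $d^{4(s-1)}$ supports.
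- There are $2^s$ choices of signs for $z$.

The product of these counts is at most $d^{7s}$. Hence
$$\sum_{E:\ \tau\in\operatorname{vbl}(E)}\rho(E)\le\sum_{s\ge1}d^{-2s}\le\frac1d.\tag{5.1}$$

Now let $E=E_{\sigma,z}$ with $|z|=s$. Apply (5.1) to each of the at most $ds$ faces in $\operatorname{vbl}(E)$. Since $(1-1/d)^d\ge1/4\ge d^{-2}$,
$$\rho(E)\prod_{E':\ \operatorname{vbl}(E')\cap\operatorname{vbl}(E)\neq\emptyset}(1-\rho(E'))\ \ge\ d^{-9s}\left(1-\frac1d\right)^{ds}\ \ge\ d^{-11s}\ \ge\ \Pr[E].$$
The last inequality is Lemma 5.2, which applies because distinct edges of $X_\sigma$ come from distinct $k$-faces.

By Theorem 2.1 and (5.1), the expected number of resamplings is at most
$$2\sum_E\rho(E)\le\frac{2|X(k)|}{d}\le N^{k+1}.$$
This proves Theorem 4.1, and with it Theorem 1.1. ∎
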